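\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\ch}{ch}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{comments}{Comments}
\numberwithin{equation}{section}

\title{The random walk behind the Thoma parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodin and Olshanski proved that the Thoma parameters of a z-measure obey a law of large numbers and have a stationary tail. We show that both facts come from a random walk. For every Jack parameter $\theta>0$ and all nondegenerate $z,z'$, the sequence $-\ln\al_n$ can be coupled with explicit sums of independent exponential variables so that the difference has exponential tails, uniformly in $n$. We also describe this difference up to $o(1)$.

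We deduce the asymptotics of the moments of $\al_n$, an invariance principle, a law of the iterated logarithm and a large deviation principle. The only exceptional case is that of irrational $\theta$ and real $z$. There no law of large numbers holds under any normalization, and the decay depends on the Diophantine type of $\theta$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note takes up the study, begun by Borodin and Olshanski in \cite{BO1}, of the small coordinates of a random point of the Thoma simplex
\[
\Omega=\Big\{(\al,\be):\ \al_1\ge\al_2\ge\dots\ge0,\ \ \be_1\ge\be_2\ge\dots\ge0,\ \ \sum(\al_i+\be_i)\le1\Big\}.
\]
The point is distributed according to a z-measure $P_{z,z',\theta}$. For $\theta=1$ these measures come from harmonic analysis on the infinite symmetric group \cite{KOV}. The Jack parameter $\theta$ was added by Kerov \cite{Ke}, and $2\theta$ plays the role of Dyson's $\be$.

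Two limit theorems are proved in \cite{BO1}, both for $\theta=1$. Far from the origin, the points $-\ln\al_n$ approach a stationary determinantal process, called the tail process (Theorem 3.2 there). Further, $\al_n^{1/n}$ and $\be_n^{1/n}$ converge almost surely to an explicit constant (Theorem 5.1 there). The joint tail of the $\al$'s and $\be$'s was found in \cite{O1}, and the tail correlation functions for integer $\theta$ in \cite{BO2}. At $\theta=1$, Gaussian fluctuations of the number of points follow from the general theory of determinantal processes \cite{CL,S}. All these arguments go through correlation functions.

We use no correlation functions. Our main result, valid for all $\theta>0$, is the almost sure formula
\[
\al_n=(1+o(1))\,\xi^{-1}\exp(-S_n+\Psi_n),
\]
together with a similar one for the $\be$'s. Here $\xi$ is a gamma variable and $S_n$ is a walk with explicit independent increments. The $\Psi_n$ have uniformly exponential tails, and for integer $\theta$ they form a stationary sequence. Thus the error $o(n)$ in the law of large numbers is resolved completely. Questions about the fluctuations of $\ln\al_n$ become questions about sums of independent variables.

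The idea is to give each box of the quarter-plane an independent exponential workload, and to let one server of unit speed build a Young diagram. The server divides its effort among the addable boxes according to Kerov's transition measure. The limit frequencies of the rows and columns are then distributed according to the z-measure. On the other hand, elapsed time equals work done. So the $n$th row starts its exponential growth at about the time when the total workload of a certain hook is exhausted, and this total is $S_n$.

The transition measure and the discrete growth chain are due to Kerov \cite{Ke}, and the boundary theory to Kerov, Okounkov and Olshanski \cite{KOO}. Continuous-time versions of the chain at $\theta=1$ appear in \cite{BO3}. Driving a jump process by independent exponential clocks is a classical device, see \cite[Chapter 6]{EK}.

The plan is as follows. Section 1 states the main theorem, and section 2 introduces the growth model. Section 3 estimates how fast the work left in a hook decreases. The two parts of the main theorem are proved in sections 4 and 5. In section 6 we find the asymptotics of the moments and derive the limit laws. Section 7 treats irrational $\theta$ with real $z$. Section 8 compares the result with its Poisson--Dirichlet counterpart.

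\section{The hook sums}

Fix $\theta>0$. We assume that $(z,z')$ is nondegenerate, that is \cite[Proposition 1.2]{BO2},
\begin{itemize}
\item either $z'=\bar z$ and $z\notin\Z_{\le0}+\theta\Z_{\ge0}$ (principal series),
\item or $\theta$ is rational and $z,z'$ lie in one open interval between consecutive points of $\Z+\theta\Z$ (complementary series).
\end{itemize}
Put
\[
a=\frac{z+z'}2,\qquad b^2=zz'-a^2>-\frac14,\qquad r_0=\frac{zz'}\theta .
\]
In the principal series $b=|\operatorname{Im}z|$. A \emph{box} is a point $x=(i,j)\in\Z^2$, lying in row $i$ and column $j$. Its shifted content and its rate are
\[
u(x)=(j-1)-\theta(i-1)+a,\qquad r(x)=\frac{u(x)^2+b^2}{\theta}.
\]
We have $r(1,1)=r_0$ and $r>0$ on $\N^2$, where $\N=\{1,2,\dots\}$. For irrational $\theta$ and real $z$, the formula may give $0$ at one box outside $\N^2$; we set $r=1$ there.

For $n\in\Z$ let $m_n$ be the integer such that
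\[
u_n:=m_n-\theta n+a\in[-\tfrac12,\tfrac12).
\]
The boxes $x_n=(n+1,m_n+1)$ form the \emph{spine}. We have $u(x_n)=u_n$, while $|u|\ge\frac12$ off the spine. Put
\[
Q_n=\{(i,j):i>n,\ j>m_n\},
\]
and fix $n_0$ with $Q_{n_0}\subset\N^2$. For $n\ge n_0$, the hook $H_n=\N^2\setminus Q_n$ consists of the first $n$ rows and the first $m_n$ columns.

Let $W_x$, $x\in\Z^2$, be independent exponential variables with rates $r(x)$, that is, with means $1/r(x)$. The \emph{hook sums}
\[
S_n=\sum_{x\in H_n}W_x
\]
are finite and have independent increments.

A \emph{line} $\ell$ is a row or a column of $\Z^2$. Row $n$ has \emph{level} $n$, and column $j$ has level $n$ if $m_{n-1}<j\le m_n$. We denote the level by $n(\ell)$. Thus $\ell$ meets $Q_n$ exactly when $n(\ell)>n$. For $\om=(\al,\be)\in\Omega$ we write $\om_\ell=\al_i$ if $\ell$ is row $i$, and $\om_\ell=\be_j$ if $\ell$ is column $j$.

\begin{theorem}\label{main}
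There are functions $\om=(\al,\be)$ and $\xi$ of $(W_x)_{x\in\N^2}$ with the following properties. They are independent, $\om$ has law $P_{z,z',\theta}$, and $\xi$ has the gamma law with parameter $r_0$. Moreover:

{\rm(i)} For some $\varepsilon>0$,
\[
\sup_{\ell:\ n(\ell)>n_0}\E\exp\big(\varepsilon\,|\ln\om_\ell+S_{n(\ell)}|\big)<\infty .
\]

{\rm(ii)} With probability $1$,
\[
\om_\ell=(1+o(1))\,\xi^{-1}\exp(-S_{n(\ell)}+\Psi_\ell),\qquad n(\ell)\to\infty .
\]
Here, for $n=n(\ell)$, the variable $\Psi_\ell$ is a function of the recentered field $(W_{x_n+y})_{y\in\Z^2}$. This function and the law of this field depend only on $\theta$, $b^2$, $u_n$ and the position of $\ell$ relative to $x_n$. The variables $\Psi_\ell$ have uniformly exponential tails.
\end{theorem}

When $\ell$ is row $n$, we replace the subscript $\ell$ by $n$.

\begin{comments}
1) For $\theta=1$ the increments $X_n=S_n-S_{n-1}$ are identically distributed, with
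\[
\E e^{-sX_n}=\prod_{j\in\Z}\frac{(z+j)(z'+j)}{(z+j)(z'+j)+s},\qquad
\E X_n=\frac{\pi\sin\pi(z-z')}{(z-z')\sin\pi z\,\sin\pi z'} .
\]
So Theorem 5.1 of \cite{BO1} follows from (i) and the ordinary law of large numbers.

2) If $\theta$ is rational with denominator $q$, then $u_{n+q}=u_n$. The pairs $(X_n,\Psi_n)$, taken in blocks of $q$, then form a stationary ergodic sequence, being a factor of an i.i.d. sequence.

3) The shift $(z,z')\mapsto(z+1,z'+1)$ changes neither $b^2$ nor $u_n$. This explains the periodicity of the tail noticed in \cite[Remark 3.3]{BO1}.
\end{comments}

\section{Growth with a shared server}

Order $\Z^2$ componentwise. A \emph{quadrant} with corner $o$ is a set $Q=\{x:x\ge o\}$. A \emph{diagram} in $Q$ is a finite lower subset $\la\subset Q$, and its \emph{addable} boxes are the minimal elements of $Q\setminus\la$. Put
\[
g(d)=\frac{d(d-1+\theta)}{(d-1)(d+\theta)}=1+\frac{\theta}{(d-1)(d+\theta)} .
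\]
Kerov's transition measure $p_\la$ is defined by
\begin{equation}\label{G}
G_\la(v):=\frac1{v-u(o)}\prod_{y\in\la}g(v-u(y))=\sum_{x\text{ addable}}\frac{p_\la(x)}{v-u(x)} .
\end{equation}
After cancellations, the poles of $G_\la$ are simple, correspond to the addable boxes, and interlace with the zeros, so $p_\la(x)>0$ \cite{Ke}. We set $p_\la=0$ on the other boxes. Expansion at infinity gives
\begin{equation}\label{mom}
\sum_x p_\la(x)=1,\qquad \sum_x p_\la(x)u(x)^2=u(o)^2+\theta|\la| .
\end{equation}
If $x$ and $y$ are incomparable, then $d=u(x)-u(y)$ satisfies $|d|\ge1+\theta$. For such boxes we put $\varphi(x,y)=\ln g(d)>0$. With constants depending on $\theta$ only,
\begin{equation}\label{phi}
\varphi(x,y)\asymp d^{-2},\qquad \varphi(x,y)=\theta d^{-2}+O(|d|^{-3}).
\end{equation}

\begin{lemma}\label{p}
{\rm(a)} If $\mu\subset\la$ are diagrams in $Q$ and $x$ is addable to both, then $p_\mu(x)\le p_\la(x)$.

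{\rm(b)} Let $Q'\subset Q$ be a quadrant, and regard $\mu=\la\cap Q'$ as a diagram in $Q'$. If $x\in Q'$ is addable to $\la$, then
\[
p_\la(x)=p_\mu(x)\exp\Big(-\sum_{y\in Q\setminus(Q'\cup\la)}\varphi(x,y)\Big).
\]
\end{lemma}

\begin{proof}
(a) Each $y\in\la\setminus\mu$ is incomparable with $x$. Hence it multiplies the residue in \eqref{G} by $e^{\varphi(x,y)}>1$.

(b) The products along a half-row and along a half-column telescope:
\[
\prod_{j\ge0}g(d-j)=\frac d{d+\theta},\qquad \prod_{i\ge0}g(d+i\theta)=\frac d{d-1}.
\]
Removing rows and columns one at a time, we get $\prod_{y\in Q\setminus Q'}g(v-u(y))=(v-u(o))/(v-u(o'))$, where $o'$ is the corner of $Q'$. Therefore
\[
G_\mu(v)=G_\la(v)\prod_{y\in Q\setminus(Q'\cup\la)}g(v-u(y)).
\]
All these $y$ are incomparable with $x$. Take residues at $u(x)$.
\end{proof}

Given workloads $W_x>0$, define a growing diagram $\la(t)=\la^Q(t)$ in $Q$ by the following rule. It is empty at time $0$. \emph{Each box $x$ receives service at speed $p_{\la(t)}(x)$, and joins the diagram when its accumulated service reaches $W_x$.} By \eqref{mom}, the total service given up to time $t$ equals $t$.

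In section 6 we shall need to perturb the rates. Fix $K>0$, and call $\rho:\Z^2\to(0,\infty)$ \emph{regular} if
\[
|\rho(x)-u(x)^2/\theta|\le K\ \text{ for all }x,\qquad \rho(x)\ge1/K\ \text{ off the spine}.
\]
The function $r$ is regular for a suitable $K$. In sections 2--5, unless stated otherwise, the $W_x$ are independent exponentials with arbitrary regular rates $\rho(x)$. The letters $c,C$ denote positive constants depending only on $\theta$ and $K$; further dependence is shown by subscripts.

We have $\rho\le C$ on the spine and $cu^2\le\rho\le Cu^2$ off it. The \emph{layer} $Q_{n-1}\setminus Q_n$ consists of one half-row and at most $\theta+1$ half-columns. So it has at most $C$ boxes with $u$ in any unit interval. Its only spine box is $x_{n-1}$, whence
\begin{equation}\label{layer}
\sum_{x\in Q_{n-1}\setminus Q_n,\ x\ne x_{n-1}}\frac1{\rho(x)}\le C .
\end{equation}

By lack of memory, $\la(t)$ is a Markov chain that adds $x$ at rate $\rho(x)p_\la(x)$. By \eqref{mom} its total jump rate is at most $|\la|+u(o)^2/\theta+K$, so it does not explode. For a line $\ell$ meeting $Q$, and for $Q_n\subset Q$, put
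\[
A^Q_\ell=\limsup_{t\to\infty}e^{-t}\,|\la^Q(t)\cap\ell|,\qquad S^Q_n=\sum_{x\in Q\setminus Q_n}W_x .
\]
We drop the superscript when $Q$ is fixed.

We use the following description of the z-measures. Start from the empty diagram in $\N^2$, and at each step add a box $x$ to $\la$ with probability
\begin{equation}\label{up}
\frac{r(x)p_\la(x)}{r_0+|\la|}.
\end{equation}
This is the growth chain of the z-measures on partitions (\cite{Ke}; see also \cite[\S5]{O2}). By the description of the Martin boundary in \cite[Theorem B and \S8]{KOO}, its law is a mixture $\int\mathcal M_\om\,P_{z,z',\theta}(d\om)$. The laws $\mathcal M_\om$ depend on $\theta$ and $\om$ only. Under $\mathcal M_\om$, the row and column lengths divided by $|\la|$ converge almost surely to the $\al_i$ and $\be_j$.

\begin{proposition}\label{law}
Let $Q=\N^2$ and $\rho=r$. Then $A_\ell=\xi\om_\ell$ for all $\ell$, where $\om$ and $\xi$ are independent, $\om$ has law $P_{z,z',\theta}$, and $\xi$ has the gamma law with parameter $r_0$.
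\end{proposition}

\begin{proof}
By \eqref{mom} the total jump rate is exactly $r_0+|\la|$. So the jump chain is \eqref{up}, and it is independent of the jump times. Let $\om$ be its limit point. The size $|\la(t)|$ is a linear birth process with immigration. It has the law of $\Pi(\xi(e^t-1))$, where $\Pi$ is a standard Poisson process and $\xi$ is an independent gamma variable with parameter $r_0$. Thus $e^{-t}|\la(t)|\to\xi$.
\end{proof}

Let $Q\supset Q_n$, and let $T_n$ be the time at which $x_n$ joins $\la^Q$. No other box of $Q_n$ is served before that, so $T_n\le S_n+W_{x_n}<\infty$. We compare the subsequent growth inside $Q_n$ with the growth in $Q_n$ taken alone:
\[
\mu(t)=\la^Q(T_n+t)\cap Q_n,\qquad \mu^*(t)=\la^{Q_n}(W_{x_n}+t),\qquad Y_n=\sup_{t\ge0}e^{-t}|\mu^*(t)|\ge1 .
\]
The variable $Y_n$ depends only on the workloads in $Q_n\setminus\{x_n\}$. For a suitable integer $C$, the process $|\mu^*|+C$ is dominated by a Yule process started from $C+1$ individuals. After multiplication by $e^{-t}$, the latter is a martingale bounded in every $L^M$. Doob's inequality gives
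\begin{equation}\label{Y}
\E Y_n^M\le C_M\qquad\text{for all }M>0 .
\end{equation}

\begin{lemma}\label{comp}
We have $\mu(t)\subset\mu^*(t)$ for all $t\ge0$. In particular,
\begin{equation}\label{AY}
A^Q_\ell\le Y_ne^{-T_n}\qquad\text{if }n(\ell)>n .
\end{equation}
Suppose that, for a given realization and some $\de\in(0,1)$,
\[
p_{\la^Q(T_n+t)}(x)\ge(1-\de e^{-t})\,p_{\mu(t)}(x)\qquad\text{for all }t\ge0,\ x\in Q_n .
\]
Then $\mu^*(t-\de)\subset\mu(t)$ for $t\ge\de$.
\end{lemma}

\begin{proof}
Consider two growth processes in $Q_n$ with the same workloads, both started from $\{x_n\}$ with no service given to other boxes. Suppose that, whenever the first diagram is contained in the second, each box addable to both is served at least as fast in the second. Then the inclusion holds forever. Indeed, let $x$ be the first box to violate it. Until that moment, whenever $x$ was addable to the first diagram it was addable to the second. So it has received at least $W_x$ in the second process as well, a contradiction.

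By Lemma \ref{p}, this applies to the pair $\mu(t),\mu^*(t)$. Under the extra hypothesis it also applies to the pair $\mu^*(t-\de+\de e^{-t}),\mu(t)$.
\end{proof}

\begin{remark}
The model also shows that, for fixed $\theta$, distinct sets $\{z,z'\}$ give mutually singular z-measures (for $\theta=1$ see \cite{KOV} and \cite[Remark 5.4]{BO1}). The two rate functions differ by a nonzero affine function of the content, so their ratio stays away from $1$ on infinitely many boxes. By Kakutani's theorem the two laws of $(W_x)_{x\in\N^2}$ are singular. Since $W_x=\int_0^\infty p_{\la(t)}(x)\,dt$, so are the laws of the trajectories. By the proof of Proposition \ref{law}, the law of the trajectory given $(\om,\xi)$ does not depend on $z,z'$. Hence the laws of $(\om,\xi)$ are singular. Gamma laws being equivalent, the laws of $\om$ are singular.
\end{remark}

\section{The work left in a hook}

Fix $n$ and a quadrant $Q\supsetneq Q_n$, and put $H=Q\setminus Q_n$. For a diagram $\la$ in $Q$ define
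\[
V=\sum_{y\in H\setminus\la}\frac1{\rho(y)},\qquad h=\sum_{y\in H}p_\la(y).
\]
So $h$ is the share of the service that goes to $H$. We write $V(t)$ and $h(t)$ for the values at $\la(t)$, and $R(t)$ for the amount of work in $H$ not yet done at time $t$.

Let $\F_t$ be generated by the trajectory up to time $t$ \emph{and by all the workloads in $Q_n$}. In this filtration, a box $y\in H$ still joins the diagram with intensity $\rho(y)p_\la(y)$. At a finite stopping time $\tau$, the residual workloads in $H\setminus\la(\tau)$ are conditionally independent exponentials with rates $\rho$. Hence $\E(R(\tau)\mid\F_\tau)=V(\tau)$. If all these rates are at least $\kappa$, then also
\begin{equation}\label{RV}
\E\big(e^{sR(\tau)}\mid\F_\tau\big)=\prod_{y\in H\setminus\la(\tau)}\Big(1-\frac s{\rho(y)}\Big)^{-1}\le e^{2sV(\tau)},\qquad 0\le s\le\kappa/2 .
\end{equation}

The next lemma is deterministic. It says that the hook takes almost all the service while $V$ is large, and a share of at least about $V$ when $V$ is small.

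\begin{lemma}\label{share}
There is $\ga=\ga(\theta,K)>0$ such that, for every diagram $\la$,
\begin{gather}
1+|u(y)|\ge c/V\qquad\text{for all }y\in H\setminus\la,\label{far}\\
1-h\le e^{-\ga V},\qquad h\ge V-CV^2 .\label{h}
\end{gather}
\end{lemma}

\begin{proof}
If $y\in H\setminus\la$, then either the half-row or the half-column starting at $y$ lies in $H\setminus\la$. Summing $1/\rho\ge c/(1+u^2)$ along it gives \eqref{far}.

Let $\nu=\la\cap H$; this is a diagram in $Q$. If $x_n$ is not addable to $\nu$, then no box of $Q_n$ is addable to $\la$. So $h=1$ and \eqref{h} holds. Otherwise, all addable boxes of $\nu$ except $x_n$ lie in $H$ and are addable to $\la$. By Lemma \ref{p},
\[
h\ge1-p_\nu(x_n)=1-e^{-U},\qquad U=\sum_{y\in H\setminus\la}\varphi(x_n,y).
\]
These $y$ are incomparable with $x_n$, so they are off the spine. Since $|u_n|\le\frac12$, regularity and \eqref{phi} give
\[
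c\le\rho(y)\varphi(x_n,y)\le C,\qquad \rho(y)\varphi(x_n,y)\ge1-\frac C{1+|u(y)|}.
\]
Together with \eqref{far}, this yields $cV\le U\le CV$ and $U\ge V-CV^2$. Both parts of \eqref{h} follow.
\end{proof}

For $k\ge0$ let $\tau_k$ be the time at which $x_{n+k}$ becomes addable. From then on, a box $y=(i,j)\in H\setminus\la$ satisfies either $i\le n$ and $j\ge m_{n+k}+2$, or $j\le m_n$ and $i\ge n+k+2$. In both cases $|u(y)|\ge\frac12+\theta(k+1)$. Therefore
\begin{equation}\label{kappa}
\rho(y)\ge\kappa_k:=c(k+1)^2\qquad\text{for }y\in H\setminus\la(t),\ t\ge\tau_k .
\end{equation}
For $v>0$ let
\[
J_k(v)=\int_{\tau_k}^\infty(1-h(t))\,\mathbf 1_{\{V(t)>v\}}\,dt .
\]
This is the service that $Q_n$ receives after $\tau_k$ and before $V$ drops to $v$. Note that $Q_n$ receives no service before $\tau_0$.

\begin{lemma}\label{early}
For $v>0$ and $0\le s\le\kappa_k/2$,
\[
\E\big(\exp\{s(e^{\ga v}-1)J_k(v)\}\mid\F_0\big)\le e^{2s(v+1/\ga)} .
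\]
\end{lemma}

\begin{proof}
The function $\Phi(w)=\int_0^w\min(1,e^{-\ga(w'-v)})\,dw'$ is concave, and $0\le\Phi\le v+1/\ga$. It suffices to show that
\[
N_t=\exp\Big\{s(e^{\ga v}-1)\int_{\tau_k}^t(1-h)\mathbf 1_{\{V>v\}}\,dt'+2s\Phi(V(t))\Big\},\qquad t\ge\tau_k,
\]
is a supermartingale. When $y\in H$ joins the diagram, $N$ is multiplied by at most
\[
\exp\{-2s\Phi'(V)/\rho(y)\}\le1-s\Phi'(V)/\rho(y).
\]
Here we used concavity, \eqref{kappa}, and $e^{-w}\le1-w/2$ on $[0,1]$. So the drift of $N$ is at most
\[
sN\big[(e^{\ga v}-1)(1-h)\mathbf 1_{\{V>v\}}-h\Phi'(V)\big].
\]
For $V>v$, \eqref{h} gives $(e^{\ga v}-1)(1-h)\le(1-e^{-\ga v})e^{-\ga(V-v)}\le h\Phi'(V)$. Thus $N$ is a positive local supermartingale, hence a supermartingale.
\end{proof}

For a finite stopping time $\tau$ put
\[
Z(\tau)=\sup_{t\ge0}e^tV(\tau+t).
\]

\begin{lemma}\label{late}
For each integer $M\ge1$ there is $v_M=v_M(\theta,K)>0$ such that
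\[
\E\big(Z(\tau)^M\mid\F_\tau\big)\le C_MV(\tau)^M\qquad\text{on }\{V(\tau)\le v_M\}.
\]
\end{lemma}

\begin{proof}
The process $V$ does not increase. The drift of $f(V)$ is
\[
\mathcal Lf=\sum_{y\in H}\rho(y)p_\la(y)\big[f(V-1/\rho(y))-f(V)\big].
\]
For small $V$, \eqref{far} shows that the jumps $1/\rho(y)$ are at most $CV^2$. By Taylor's formula and \eqref{h}, for an integer $N\ge2$ and small $V$,
\[
\mathcal LV^N\le-NV^{N-1}(1-C_NV)\,h\le-NV^N+B_NV^{N+1}
\]
with some $B_N>0$. In particular $\mathcal LV^{N+1}\le-(N+\frac12)V^{N+1}$ for small $V$. Hence $f(V)=V^N+2B_NV^{N+1}$ satisfies $\mathcal Lf\le-Nf$ for small $V$.

Take $N=M+1$ and $v_M$ small enough. On $\{V(\tau)\le v_M\}$ the process $e^{Nt}f(V(\tau+t))$ is a positive supermartingale. The maximal inequality gives
\[
\Prob(Z(\tau)>w\mid\F_\tau)\le C_M(V(\tau)/w)^{M+1}.
\]
Integrate against $Mw^{M-1}dw$ over $w>V(\tau)$.
\end{proof}

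\section{The bounded error}

\begin{proposition}\label{two}
There are numbers $M_k=M_k(\theta,K)>0$, $k\ge0$, tending to infinity, such that for all $n$ and all quadrants $Q\supset Q_n$:
\begin{align}
\E\big(A_\ell\,e^{S_n+W_{x_n}}\big)^{M_k}&\le C_k &&\text{if }n(\ell)>n+k,\label{upper}\\
\E\big(A_\ell\,e^{S_{n+k}}\big)^{-M_k}&\le C_k &&\text{if }n(\ell)\le n\text{ and }\ell\text{ meets }Q.\label{lower}
\end{align}
\end{proposition}

Theorem \ref{main} needs only $k=0$. Large $k$ will serve for the moments.

\begin{proof}
Each bound survives a decrease of $M_k$, so we may treat them separately.

\emph{Step 1 (upper bound).} Put $T=T_{n+k}$. By time $T$ the hook $H$ has received the service $S_n-R(T)$, and $x_n$ has received $W_{x_n}$. So $T\ge S_n-R(T)+W_{x_n}$, and \eqref{AY} gives
\[
A_\ell\,e^{S_n+W_{x_n}}\le Y_{n+k}\,e^{R(T)} .
\]
The two factors are independent, because no box of $Q_{n+k}\setminus\{x_{n+k}\}$ is served before $T$. In view of \eqref{Y}, it remains to estimate $R(T)$. If $Q=Q_n$, it is zero. Let $Q\ne Q_n$.

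By time $T$ the boxes $x_n,\dots,x_{n+k}$ are completed. So $V(T)>v$ implies $W_{x_n}+\dots+W_{x_{n+k}}\le J_0(v)$. Hence
\[
\Prob(V(T)>v)\le\Prob\big(J_0(v)>e^{-\ga v/2}\big)+\prod_{i=0}^k\Prob\big(W_{x_{n+i}}\le e^{-\ga v/2}\big)\le C_ke^{-\ga(k+1)v/2}.
\]
Indeed, the first term decays doubly exponentially in $v$ by Lemma \ref{early}, and the rates on the spine are at most $C$. By \eqref{RV} and \eqref{kappa}, $\E e^{MR(T)}\le C_k$ for $M=\min(\kappa_k/2,\ga(k+1)/8)$.

\emph{Step 2 (lower bound).} Let $M>0$ and $v=v_{\lceil M\rceil}$. Let $\tau$ be the first time $t\ge\tau_k$ with $V(t)\le v$. Before $\tau_k$, all service goes to $Q\setminus Q_{n+k}$. Between $\tau_k$ and $\tau$, all of it except $J_k(v)$ goes to $H\subset Q\setminus Q_{n+k}$. Thus $\tau\le S_{n+k}+J_k(v)<\infty$.

We have $\ell\cap Q\subset H$. By \eqref{far}, the first vacant box $y$ of $\ell\cap Q$ at time $\tau+t$ satisfies $1+|u(y)|\ge ce^t/Z(\tau)$. So $A_\ell\ge ce^{-\tau}/Z(\tau)$, and
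\begin{equation}\label{Alow}
\big(A_\ell\,e^{S_{n+k}}\big)^{-1}\le C\,Z(\tau)\,e^{J_k(v)} .
\end{equation}
The variable $J_k(v)$ is $\F_\tau$-measurable. By Lemmas \ref{late} and \ref{early}, the $M$th moment of the right side is bounded provided that $M\le\kappa_k(e^{\ga v}-1)/2$. This condition holds for all $k$ if $M$ is small, and for any given $M$ if $k$ is large.
\end{proof}

For a line $\ell$ of level $n$ and a quadrant $Q\supset Q_{n-1}$, define the \emph{defect}
\[
D^Q_\ell=\ln A^Q_\ell+S^Q_n .
\]

\begin{corollary}\label{defect}
$\E\exp(c|D^Q_\ell|)\le C$.
\end{corollary}

\begin{proof}
The lower tail is controlled by \eqref{lower} with $k=0$. For the upper tail, use \eqref{upper} with $k=0$ and with $n-1$ in place of $n$. The difference $S_n-S_{n-1}-W_{x_{n-1}}$ is a sum of independent exponentials with rates at least $1/K$, and its mean is bounded by \eqref{layer}. So it has a bounded exponential moment. Conclude by the Cauchy--Schwarz inequality.
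\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
Take $\om,\xi$ from Proposition \ref{law}. Then
\begin{equation}\label{omD}
\ln\om_\ell+S_{n(\ell)}=D_\ell^{\N^2}-\ln\xi ,
\end{equation}
and $|\ln\xi|$ has a finite exponential moment.
\end{proof}

\section{Regeneration and the tail}

Suppose that a box of the spine has a very large workload. While the server is busy with it, the hook is almost completed. We show that the growth then starts nearly afresh.

\begin{lemma}\label{regen}
For every $\de>0$,
\[
\lim_{w\to\infty}\Prob\Big(\sup_{\ell:\ n(\ell)>n}|D^Q_\ell-D^{Q_n}_\ell|>\de\ \Big|\ W_{x_n}>w\Big)=0,
\]
uniformly in $n$, in $Q\supset Q_n$ and in the regular rates $\rho$.
\end{lemma}

\begin{proof}
We may assume $Q\ne Q_n$. Put $T=T_n$, $Y=Y_n$ and $Z=Z(T)$. Counting the service up to time $T$, we get
\begin{equation}\label{cons}
T=S_n^Q-R(T)+W_{x_n}.
\end{equation}

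\emph{Step 1 (the hook is almost completed).} The event $\{W_{x_n}>w\}$ belongs to $\F_0$, so the estimates of section 3 hold conditionally on it. If $V(T)>v$, then $J_0(v)\ge W_{x_n}>w$. By Lemma \ref{early}, $V(T)\to0$ in conditional probability as $w\to\infty$. The same then holds for $R(T)$, whose conditional mean is $V(T)$, and for $Z$, by Lemma \ref{late}. It also holds for $YZ$, because $Y$ is independent of $W_{x_n}$ and satisfies \eqref{Y}. All these limits are uniform.

\emph{Step 2 (comparison).} Let $x$ be addable to $\mu(t)$ in $Q_n$. Since $|\mu(t)|\le Ye^t$, the box $x$ and its two immediate predecessors satisfy $|u|\le C_1Ye^t$. By \eqref{far}, every $y\in H\setminus\la(T+t)$ satisfies $1+|u(y)|\ge ce^t/Z$. If $YZ$ is below a suitable constant, this gives $|u(y)|\ge2C_1Ye^t$.

On that event, no immediate predecessor of $x$ is a vacant box of $H$, so $x$ is addable to $\la(T+t)$. Moreover $\varphi(x,y)\le C/u(y)^2\le C/\rho(y)$. By Lemma \ref{p}(b),
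\[
p_{\la(T+t)}(x)\ge e^{-CV(T+t)}p_{\mu(t)}(x)\ge(1-CZe^{-t})\,p_{\mu(t)}(x).
\]
We may assume $CZ<1$. Lemma \ref{comp} now gives, for all $\ell$ with $n(\ell)>n$ at once,
\[
e^{-CZ}A^{Q_n}_\ell e^{W_{x_n}}\le A^Q_\ell e^{T}\le A^{Q_n}_\ell e^{W_{x_n}} .
\]
Since $S^Q_{n(\ell)}=S^Q_n+S^{Q_n}_{n(\ell)}$, identity \eqref{cons} turns this into
\[
|D^Q_\ell-D^{Q_n}_\ell|\le R(T)+CZ .\qedhere
\]
\end{proof}

\begin{proposition}\label{psi}
For every line $\ell$, the limit $\Psi_\ell=\lim_{k\to-\infty}D^{Q_k}_\ell$ exists in probability. For each $\de\in(0,1)$ there is $L=L(\de,\theta,K)$ such that, for all $k$ and all $Q\supset Q_k$,
\begin{equation}\label{forget}
\Prob\Big(\sup_{\ell:\ n(\ell)>k+L}|D^Q_\ell-\Psi_\ell|>\de\Big)\le\de .
\end{equation}
\end{proposition}

\begin{proof}
Put $N=\ln(2/\de)$. Choose $w$ so that the conditional probability in Lemma \ref{regen}, with $\de/2$ in place of $\de$, is at most $\de/(4N+4)$. The numbers $\pi_n=\Prob(W_{x_n}>w)$ are at least $e^{-Cw}$. So for a suitable $L$ there is a set $I\subset\{k,\dots,k+L\}$ with $N\le\sum_{n\in I}\pi_n\le N+1$.

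Let $Q,Q'\supset Q_k$. With probability at least $1-e^{-N}=1-\de/2$, some $n\in I$ has $W_{x_n}>w$. The probability that, for some such $n$, the supremum in Lemma \ref{regen} exceeds $\de/2$ for $Q$ or for $Q'$ is at most $2(N+1)\de/(4N+4)=\de/2$. Therefore
\[
\Prob\Big(\sup_{\ell:\ n(\ell)>k+L}|D^Q_\ell-D^{Q'}_\ell|>\de\Big)\le\de .
\]
This shows that $D^{Q_k}_\ell$ is Cauchy in probability as $k\to-\infty$. Now take $Q'=Q_{k'}$, with $k'\to-\infty$ along a subsequence on which the convergence is almost sure for all $\ell$. Fatou's lemma gives \eqref{forget}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
By \eqref{forget}, $D^{\N^2}_\ell-\Psi_\ell\to0$ almost surely as $n(\ell)\to\infty$. With \eqref{omD}, this is the asserted formula. The tail bound for $\Psi_\ell$ follows from Corollary \ref{defect} and Fatou's lemma. Finally, the growth rule commutes with translations of $\Z^2$. The positions of the quadrants $Q_k$ relative to $x_n$, and the rates $r(x_n+y)$, are determined by $\theta$, $b^2$ and $u_n$. This gives the stated dependence of $\Psi_\ell$.
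\end{proof}

\begin{remark}
Let $\theta=1$, and extend the walk $S_n$ to $n\in\Z$ by summing over layers. The points $S_n-\Psi_n$ have stationary ergodic spacings of finite mean. So these are the spacings of the Palm version of a stationary point process. By the ergodic theorem, this process is the Ces\`aro limit of the translates of $\{S_n-\Psi_n\}$, hence also of $\{-\ln(\xi\al_n)\}$. After rescaling to unit density, it is therefore the tail process of \cite[Theorem 3.2]{BO1}. Thus the determinantal processes of that theorem are obtained from renewal processes by stationary displacements with exponential tails.
\end{remark}

\section{Moments and limit laws}

We return to the rates $r$ and put $r_*=\inf_{\N^2}r$. For rational $\theta$ the infimum is attained, and for irrational $\theta$ it equals $b^2/\theta$. So $r_*=0$ exactly when $\theta$ is irrational and $z$ is real. In this section we assume $r_*>0$. Then $r\ge r_*$ on all of $\Z^2$.

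\begin{theorem}\label{moments}
For every real $s>-r_*$, as $n\to\infty$,
\[
\E\,\al_n^s=(1+o(1))\,\frac{\Gamma(r_0)}{\Gamma(r_0+s)}\,\psi_s(u_n)\prod_{x\in H_n}\frac{r(x)}{r(x)+s}\,.
\]
The factor $\psi_s(u_n)$ depends only on $s,\theta,b^2,u_n$, and stays between two positive constants as $n$ varies. For $s<-r_*$ we have $\E\,\al_n^s=\infty$ for all large $n$.
\end{theorem}

In particular, the factor $\psi_s(u_n)$ is constant in $n$ for integer $\theta$, and periodic for rational $\theta$.

\begin{proof}
\emph{Step 1 (change of measure).} Let $s>-r_*$ and $Q=\N^2$. Weighting the law of $W$ by $e^{-sS_n}$ replaces $r$ by $r+s$ on $H_n$. Let $\E_n$ refer to the rates equal to $r+s$ on $\Z^2\setminus Q_n$ and to $r$ on $Q_n$. These rates are regular, with $K$ independent of $n$. Workloads outside $\N^2$ do not affect $D_n=D_n^{Q}$, so Proposition \ref{law} gives
\[
\frac{\Gamma(r_0+s)}{\Gamma(r_0)}\,\E\,\al_n^s=\E A_n^s=\E_ne^{sD_n}\prod_{x\in H_n}\frac{r(x)}{r(x)+s}\,.
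\]

\emph{Step 2 (uniform integrability).} Write
\[
e^{D_n}=e^{S_n-S_{n-k-1}}\cdot A_ne^{S_{n-k-1}},\qquad
e^{-D_n}=e^{S_{n+k}-S_n}\cdot\big(A_ne^{S_{n+k}}\big)^{-1}.
\]
Use the first identity if $s>0$, and the second if $s<0$. Under $\E_n$, for fixed $k$, the first factor has bounded moments of every order below $r_*+s$, respectively below $r_*$. This follows from \eqref{layer} and the lower bounds on the rates. In both cases the threshold exceeds $|s|$. By Proposition \ref{two}, the second factor has a bounded moment of order $M_k$. Take $k$ large. H\"older's inequality shows that $e^{sD_n}$ is bounded in $L^{1+\varepsilon}$, for some $\varepsilon>0$ and all large $n$. The bound holds equally for all larger quadrants $Q$, so by Fatou's lemma it holds for $e^{s\Psi_n}$.

\emph{Step 3 (the limit).} By \eqref{forget}, $D_n-\Psi_n\to0$ in probability under $\E_n$. By step 2, $\E_ne^{sD_n}-\E_ne^{s\Psi_n}\to0$. Put $\psi_s(u_n)=\E_ne^{s\Psi_n}$. As in section 5, this number depends only on the stated data. It is bounded above by step 2, and below by Corollary \ref{defect} and Jensen's inequality.

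\emph{Step 4 (divergence).} Let $s<-r_*$. The spine box minimizes $|u|$ in its row, and $(u_n)$ is periodic or equidistributed. So we can fix $n>n_0$ with $r(x_n)<|s|$. By \eqref{AY} and \eqref{Alow}, with $k=0$ and $v=v_1$,
\[
\al_{n+1}\le A_{n+1}/A_n\le C\,Y_n\,Z(\tau)\,e^{S_n+J_0(v)}\,e^{-W_{x_n}} .
\]
Here $Y_n$ and $S_n$ are independent of $W_{x_n}$. Lemmas \ref{early} and \ref{late} bound $J_0(v)$ and $Z(\tau)$ conditionally on $W_{x_n}$. So there is a constant $B$ with $\Prob(\al_{n+1}\le Be^{-W_{x_n}}\mid W_{x_n})\ge\frac12$. Since $\E e^{|s|W_{x_n}}=\infty$, we get $\E\,\al_{n+1}^s=\infty$. The same follows for larger indices by monotonicity.
\end{proof}

For $s>-r_*$ define
\[
\Lambda(s)=
\begin{cases}
-\dfrac1q\,\ln\dfrac{\ch\big(2\pi q\sqrt{b^2+\theta s}\,\big)-\cos2\pi qa}{\ch(2\pi qb)-\cos2\pi qa},&\theta\text{ rational with reduced denominator }q,\\[3mm]
-2\pi\big(\sqrt{b^2+\theta s}-b\big),&\theta\text{ irrational}.
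\end{cases}
\]
Put $\sigma^2=\Lambda''(0)$ and
\[
\Delta_n=-\ln\al_n-\sum_{x\in H_n}\frac1{r(x)}\quad(n>n_0),\qquad \Delta_n=0\quad(n\le n_0).
\]

\begin{corollary}\label{laws}
We have $\sigma^2>0$, and $n^{-1}\ln\al_n\to\Lambda'(0)$ almost surely. Moreover:

{\rm(i)} $\E\Delta_n=O(1)$ and $\E\Delta_n^2\sim\sigma^2n$. The processes $t\mapsto\Delta_{\lfloor nt\rfloor}/(\sigma\sqrt n)$ converge in law to standard Brownian motion.

{\rm(ii)} With probability $1$, $\ \limsup_{n\to\infty}\pm\Delta_n/\sqrt{2n\ln\ln n}=\sigma$.

{\rm(iii)} The variables $-n^{-1}\ln\al_n$ satisfy the large deviation principle with speed $n$ and rate function
\[
I(y)=\sup_{s>-r_*}(-sy-\Lambda(s)).
\]
\end{corollary}

\begin{proof}
Let $\nu$ be Lebesgue measure if $\theta$ is irrational, and $1/q$ times the counting measure on $a+q^{-1}\Z$ otherwise. Let $f$ be continuous on the support of $\nu$, with $f(u)=O(u^{-2})$ at infinity. We claim that
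\begin{equation}\label{weyl}
\frac1n\sum_{x\in H_n}f(u(x))\to\int f\,d\nu .
\end{equation}
If $f$ has compact support, the sum equals $\sum_{0\le k<n}\sum_{j\in\Z}f(u_k+j)+O(1)$. Then \eqref{weyl} follows from periodicity or from Weyl's theorem. The general case follows by truncation, since a layer has boundedly many boxes with $u$ in any unit interval.

The product formula for the sine in the rational case, and direct integration in the irrational case, give
\[
\Lambda(s)=-\int\ln\Big(1+\frac{\theta s}{u^2+b^2}\Big)\,\nu(du).
\]
Hence $\sigma^2>0$, and \eqref{weyl} gives $\E S_n\sim-\Lambda'(0)n$ and $\operatorname{Var}S_n\sim\sigma^2n$. The increments of $S_n$ are independent and, as $r_*>0$, have a uniformly bounded exponential moment. So $S_n$ obeys the classical strong law, invariance principle and law of the iterated logarithm. By Theorem \ref{main}(i), $\ln\al_n+S_n$ is bounded in $L^2$ and is $O(\ln n)$ almost surely. This proves all the claims except (iii).

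By Theorem \ref{moments} and \eqref{weyl}, $n^{-1}\ln\E\,\al_n^s\to\Lambda(s)$ for $s>-r_*$. On this interval $\Lambda$ is smooth and strictly convex, and $-\Lambda'$ maps it onto $(0,\infty)$. So (iii) follows from the G\"artner--Ellis theorem \cite[\S2.3]{DZ}, whose proof in this situation uses only these values of $s$.
\end{proof}

\begin{comments}
1) For irrational $\theta$ the constants do not depend on $\operatorname{Re}z$:
\[
-\Lambda'(0)=\frac{\pi\theta}{b},\qquad \sigma^2=\frac{\pi\theta^2}{2b^3},\qquad I(y)=\frac{(by-\pi\theta)^2}{\theta y}\quad(y>0).
\]

2) The proofs apply to any line of level $n$. So Corollary \ref{laws} also holds for $\be_{m_n}$ in place of $\al_n$, with the same limiting Brownian motion.
\end{comments}

\section{Irrational $\theta$ and real $z$}

Let now $\theta$ be irrational and $z=z'$ real. Theorem \ref{main} still applies, but the rates on the spine come arbitrarily close to zero. Let $\|\cdot\|$ denote the distance to $\Z$. Then $|u_k|=\|z-k\theta\|$, and the contribution of the spine to $S_n$ is
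\[
\Sigma_n=\theta\sum_{n_0\le k<n}\frac{E_k}{\|z-k\theta\|^2},
\]
where the $E_k=r(x_k)W_{x_k}$ are independent standard exponentials. Let $p_l/q_l$ be the convergents of $\theta$, and let
\[
\eta=\limsup_{l\to\infty}\frac{\ln q_{l+1}}{\ln q_l}\in[1,\infty]
\]
be its Diophantine type.

\begin{theorem}
{\rm(i)} With probability $1$, $\ -\ln\al_n=\Sigma_n+O(n)$ and $\Sigma_n/n\to\infty$.

{\rm(ii)} There is no deterministic sequence $d_n>0$ such that $-d_n^{-1}\ln\al_n\to1$ in probability.

{\rm(iii)} For every irrational $\theta$ and Lebesgue almost every $z$, with probability $1$,
\[
\liminf_{n\to\infty}\frac{\ln\ln(1/\al_n)}{\ln n}=1+\frac1\eta,\qquad
\limsup_{n\to\infty}\frac{\ln\ln(1/\al_n)}{\ln n}=2 .
\]
\end{theorem}

For instance, if $\theta=\sqrt2$, then $\al_n=\exp(-n^{2+o(1)})$ for almost every $z$. A similar dependence on $\eta$ is known for the waiting times of rotations \cite{KS}.

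\begin{proof}
(i) By \eqref{layer} and the strong law, $S_n-\Sigma_n=O(n)$. Apply Theorem \ref{main}(i). Next, truncate the coefficients $\|z-k\theta\|^{-2}$ at a level $M$. Equidistribution and the strong law give $\liminf\Sigma_n/n\ge\theta\int_0^1\min(\|u\|^{-2},M)\,du$. This tends to infinity with $M$.

By (i), we may replace $-\ln\al_n$ by $\Sigma_n$ in (ii) and (iii). We use two standard properties of convergents. Any $q_l$ consecutive points $z-k\theta$ are $1/(2q_l)$-separated modulo $1$, and one of them satisfies $\|z-k\theta\|\le2/q_l$.

(ii) Take $n=n_0+q_l$, and let $w_n$ be the largest coefficient of an $E_k$ in $\Sigma_n$. Then $w_n\ge\theta q_l^2/4$, while the other coefficients add up to at most $Cq_l^2$. So $\Sigma_n/w_n$ has bounded mean. It also has density at most $1$, being the sum of a standard exponential and an independent variable. If $\Sigma_n/d_n\to1$ in probability, the first property forces $d_n/w_n$ to be bounded. The second then gives $\Prob(|\Sigma_n/d_n-1|\le\de)\le2\de d_n/w_n$, a contradiction for small $\de$.

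(iii) \emph{Step 1 (lower bounds).} Let $n=n_0+2^i$, and choose $l$ with $q_l\le2^i<q_{l+1}$. At least $m=\lfloor2^i/q_l\rfloor$ coefficients in $\Sigma_n$ are at least $\theta q_l^2/4$. For $i\ge2$, a sum of $m$ independent standard exponentials is below $m/i^2$ with probability at most $(e/i^2)^m\le e/i^2$. By the Borel--Cantelli lemma, $\Sigma_n\ge c\,2^iq_l/i^2$ for all large $i$. We have $q_l\ge(2^i)^{1/\eta-o(1)}$, and $q_l>2^{i-1}$ for infinitely many $i$. Since $\Sigma_n$ increases, the lower limit is at least $1+1/\eta$ and the upper limit is at least $2$.

\emph{Step 2 (upper bounds).} Since $E_k=O(\ln k)$ almost surely, it suffices to bound
\[
B_n(z)=\sum_{0\le k<n}\|z-k\theta\|^{-2}.
\]
For $0<s<\frac12$, subadditivity of $w\mapsto w^s$ gives $\int_0^1B_n(z)^s\,dz\le C_sn$. Apply Markov's inequality and the Borel--Cantelli lemma along powers of $2$, and let $s\uparrow\frac12$. This gives $B_n(z)\le n^{2+o(1)}$ for almost every $z$. It settles the upper limit, and also the lower limit when $\eta=1$.

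Let $\eta>1$. For almost every $z$, we have $\|q_lz\|\ge l^{-2}$ for all large $l$. Let $l$ run over a sequence along which $\ln q_{l+1}/\ln q_l\to\eta$, and take $n=\lfloor q_{l+1}/(2l^2)\rfloor$. Since $l=O(\ln q_l)$, we have $\ln n\sim\ln q_{l+1}$, and $n\ge q_l$ for large $l$. For $0\le k<n$,
\[
\Big|k\theta-\frac{kp_l}{q_l}\Big|\le\frac1{2l^2q_l},\qquad
\Big\|z-\frac{kp_l}{q_l}\Big\|\ge\frac1{l^2q_l}.
\]
Hence $\|z-k\theta\|\ge\frac12\|z-kp_l/q_l\|$. So each block of $q_l$ consecutive indices contributes at most $Cl^4q_l^2$, and
\[
B_n(z)\le Cl^4nq_l=n^{1+1/\eta+o(1)}.\qedhere
\]
\end{proof}

\section{The Poisson--Dirichlet counterpart}

Let $y_1>y_2>\dots$ have the Poisson--Dirichlet law with parameter $t$, and let $\xi$ be an independent gamma variable with parameter $t$. The points $\xi y_n$ form a Poisson process with intensity $ty^{-1}e^{-y}dy$ \cite{Ki}. Inverting the integrated intensity gives
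\[
y_n=(1+o(1))\,\xi^{-1}\exp\Big(-\frac{E_1+\dots+E_n}{t}-\gamma_E\Big),
\]
where the $E_i$ are independent standard exponentials and $\gamma_E$ is Euler's constant.

Theorem \ref{main} has the same form, and the two walks match. The Poisson--Dirichlet law is the limit of the z-measures as $z,z',\theta\to0$ with $zz'/\theta\to t$ \cite{O2}. In this limit the rates $r(i,1)$ tend to $t$ and all other rates tend to infinity, so only the workloads of the first column survive.

For $\theta>0$ every box contributes to the walk, and the constant $-\gamma_E$ is replaced by the variables $\Psi_n$. We have no closed formula for their law, nor for the factor $\psi_s$ in Theorem \ref{moments}. Our argument also does not give the true speed of convergence in Theorem \ref{main}(ii).

\begin{thebibliography}{KOO}

\bibitem[BO1]{BO1} A.~Borodin and G.~Olshanski, \emph{Point processes and the infinite symmetric group. Part III: Fermion point processes}, arXiv:math/9804088.

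\bibitem[BO2]{BO2} A.~Borodin and G.~Olshanski, \emph{Z-measures on partitions and their scaling limits}, European J. Combin. \textbf{26} (2005), 795--834; arXiv:math-ph/0210048.

\bibitem[BO3]{BO3} A.~Borodin and G.~Olshanski, \emph{Markov processes on partitions}, Probab. Theory Related Fields \textbf{135} (2006), 84--152; arXiv:math-ph/0409075.

\bibitem[CL]{CL} O.~Costin and J.~L.~Lebowitz, \emph{Gaussian fluctuation in random matrices}, Phys. Rev. Lett. \textbf{75} (1995), 69--72.

\bibitem[DZ]{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem[EK]{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem[Ke]{Ke} S.~Kerov, \emph{Anisotropic Young diagrams and Jack symmetric functions}, Funct. Anal. Appl. \textbf{34} (2000), 41--51; arXiv:math/9712267.

\bibitem[KOO]{KOO} S.~Kerov, A.~Okounkov and G.~Olshanski, \emph{The boundary of the Young graph with Jack edge multiplicities}, Internat. Math. Res. Notices (1998), no.~4, 173--199; arXiv:q-alg/9703037.

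\bibitem[KOV]{KOV} S.~Kerov, G.~Olshanski and A.~Vershik, \emph{Harmonic analysis on the infinite symmetric group}, Invent. Math. \textbf{158} (2004), 551--642; arXiv:math/0312270.

\bibitem[KS]{KS} D.~H.~Kim and B.~K.~Seo, \emph{The waiting time for irrational rotations}, Nonlinearity \textbf{16} (2003), 1861--1868.

\bibitem[Ki]{Ki} J.~F.~C.~Kingman, \emph{Poisson Processes}, Oxford University Press, 1993.

\bibitem[O1]{O1} G.~Olshanski, \emph{Point processes and the infinite symmetric group. Part V: Analysis of the matrix Whittaker kernel}, arXiv:math/9810014.

\bibitem[O2]{O2} G.~Olshanski, \emph{Anisotropic Young diagrams and infinite-dimensional diffusion processes with the Jack parameter}, Int. Math. Res. Not. (2010), no.~6, 1102--1166; arXiv:0902.3395.

\bibitem[S]{S} A.~Soshnikov, \emph{Gaussian fluctuation for the number of particles in Airy, Bessel, sine, and other determinantal random point fields}, J. Stat. Phys. \textbf{100} (2000), 491--522; arXiv:math-ph/9907012.

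\end{thebibliography}

\end{document}
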